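\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Flow lines from principal parts]{Flow lines of rank $2$ twisted Higgs bundles from principal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
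Wilkin described the gradient flow lines of $\|\phi\|_{L^2}^2$ on the moduli space of rank $2$ twisted Higgs bundles by means of circle bundles over secant varieties of the curve. We give a short proof of this theorem. A principal part representing an extension class gives a linear equation for the whole flow line, and the lower limit is found by setting the parameter in that equation to zero. We also treat the flow lines ending at the minimum, for which the original statement needs a correction.
\end{abstract}

\maketitle

\section{Introduction}

Since Hitchin's paper \cite{Hitchin87}, the Morse theory of $f=\|\phi\|_{L^2}^2$ has been a basic tool in the study of Higgs bundles on a compact Riemann surface $X$. In rank $2$, Wilkin \cite{Wilkin25} determined the spaces of flow lines between critical sets, and Engleman \cite{Engleman26} has recently used this classification to compute cup products. The purpose of this paper is to give a simpler proof of the classification.

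Consider Higgs bundles of rank $2$ and degree $d\in\{0,1\}$, twisted by any line bundle $M$ of positive degree. Besides the minimum $C_0$, there is a critical set $C_u$ for each integer $1\le u\le\frac12(d+\deg M)$, whose points have the form $[L_1\oplus L_2,\beta]$ with $\deg L_1=u$. The spaces $H^1(L_1^*L_2)$ form a vector bundle $V_u\to C_u$. The $N^{th}$ secant varieties of $X$ in the fibres of $\PP V_u$ make up the global secant variety $\Sec_N^u\subset\PP V_u$, with $\Sec^u_0=\emptyset$ (Definition \ref{def:secant}). They divide $\PP V_u$ into the strata
\begin{equation}\label{eqn:strata}
\cP_\ell^u=\Sec^u_{u-\ell}\setminus\Sec^u_{u-\ell-1}\quad(1\le\ell<u),
\qquad
\cP_0^u=\PP V_u\setminus\Sec^u_{u-1}.
\end{equation}

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $C_\ell$ and $C_u$ be any two critical sets with $0\le\ell<u$. The space $\cL_\ell^u$ of unbroken flow lines from $C_u$ down to $C_\ell$ is a circle bundle over $\cP_\ell^u$. Its fibres are the orbits of the $S^1$ action that rotates the Higgs field.
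\end{theorem}

\begin{remark}
This is \cite[Thms. 1.1 and 4.7]{Wilkin25}, with two qualifications. First, $\cP_\ell^u$ denotes the open part of the secant variety, as in \cite[Sec. 6.2]{Wilkin25}. The closed variety corresponds to the closure of $\cL_\ell^u$ (Corollary \ref{cor:closure}). Second, for $\ell=0$ the statement in \cite{Wilkin25} names the $u^{th}$ secant variety as the base. In general that variety is too small, and the correct base is the one in \eqref{eqn:strata} (Remark \ref{rem:minimum}).
\end{remark}

The proof rests on one formula. Represent $e\in H^1(L_1^*L_2)$ by a principal part $\sigma$ with as few poles as possible, let $D$ be its polar divisor, and put
\begin{equation}\label{eqn:pencil}
F_t=\{(a,b)\in L_1\oplus L_2(D)\ \mid\ \sigma a\equiv tb \bmod L_2\},
\qquad \psi(a,b)=(0,\beta a).
\end{equation}
For $t>0$ these Higgs bundles trace out the flow line determined by $e$. At $t=0$ the equation says that $a$ vanishes on $D$, so $F_0=L_1(-D)\oplus L_2(D)$. If $\deg D<u$ this is the lower limit of the flow, and otherwise the flow ends at the minimum.

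The argument in \cite{Wilkin25} first computes the dimensions and intersections of secant planes. It then derives a saturation criterion, finds the Harder--Narasimhan filtration of each extension, and computes the limit by composing singular gauge transformations built from bump functions. Another route is to combine two known theorems. The first, due to Lange and Narasimhan \cite[Prop. 1.1]{LN83}, relates maximal subbundles to secant varieties. The second describes limits of the flow by filtrations (see \cite{Hitchin87}, \cite{Hausel98} and \cite[Props. 3.4 and 3.11]{HH22}). Both routes first find the maximal destabilising subbundle and then construct a degeneration along it. Formula \eqref{eqn:pencil} replaces both steps, and it treats repeated points of $D$ in the same way as simple ones. About the moduli space we assume only the general facts in Section \ref{subsec:moduli}. In particular we prove the description of the unstable set, which is quoted in \cite{Wilkin25}.

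The ingredients have a history. The description of extensions by principal parts is classical; see \cite{Kempf83} and \cite{Hitching13}. When $D$ is a single point, \eqref{eqn:pencil} is a Hecke curve in the sense of \cite{NR78}. Hausel and Hitchin use such curves to join fixed points in the nilpotent cone \cite[Secs. 4.2.2 and 4.2.3]{HH22}. The closest construction is Engleman's \cite[Thms. A and C(ii)]{Engleman26}. Taking Wilkin's theorem as given, he identifies the flow lines between adjacent nonminimal critical sets with these curves, and uses products of them when $D$ is reduced. Our contribution is to write the family for an arbitrary divisor and to deduce the classification from it.

{\bf Organisation of the paper.} Section \ref{sec:background} fixes the conventions and identifies the unstable sets. Section \ref{sec:secant} expresses the secant varieties in terms of principal parts, and Section \ref{sec:classification} proves Theorem \ref{thm:intro}. Section \ref{sec:closures}, which is not needed for the proof, describes endpoints and closures and discusses the case $\ell=0$.

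\section{Background and conventions}\label{sec:background}

\subsection{The moduli space and the flow}\label{subsec:moduli}

Let $X$ have genus $g\ge2$ and canonical bundle $K$. A \emph{Higgs bundle} is a holomorphic bundle $E$ of rank $2$ and degree $d\in\{0,1\}$ with a holomorphic map $\phi:E\to E\otimes M$. It is \emph{stable} (resp. \emph{semistable}) if all $\phi$-invariant line subbundles have degree $<d/2$ (resp. $\le d/2$). It is \emph{polystable} if it is stable or a sum of two Higgs line bundles of degree $d/2$. Let $\cM$ be the moduli space of semistable Higgs bundles, with its classical topology. Everything below applies equally to the subspace where $\det E$ is a fixed line bundle $\xi$ and $\tr\phi=0$.

The group $\C^*$ acts by $t\cdot[E,\phi]=[E,t\phi]$. The critical sets of $f$ are $C_0=\{[E,0]\}$ and, for $1\le u\le\frac12(d+\deg M)$,
\[
C_u=\{[L_1\oplus L_2,\beta]\ \mid\ \deg L_1=u,\ \deg L_2=d-u,\ 0\ne\beta:L_1\to L_2\otimes M\}.
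\]
We use the following standard facts.
\begin{enumerate}
\item[(M1)] The space $\cM$ is Hausdorff, and its points are the isomorphism classes of polystable Higgs bundles. A holomorphic family of semistable Higgs bundles induces a continuous map from its base to $\cM$.
\item[(M2)] The $\C^*$ action and the maps $\tr\phi$ and $\det\phi$ are continuous on $\cM$.
\item[(M3)] The function $f$ is continuous, and is constant on each $C_u$. Its upward flow lines are the orbits $t\mapsto t\cdot x$, $t>0$. In particular $f$ increases strictly along each nonconstant orbit.
\end{enumerate}
The first two belong to the construction of the moduli space \cite{Nitsure91}. The third is the setting in which the theorem is stated (see \cite{Hitchin87} and \cite[Sec. 2.1]{Wilkin25}). Following \cite{Wilkin25}, for $\ell<u$ we write
\begin{gather*}
W_\ell^+=\{x\in\cM\mid\lim_{t\to0}t\cdot x\in C_\ell\},\qquad
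W_u^-=\{x\in\cM\mid\lim_{t\to\infty}t\cdot x\in C_u\},\\
\cF_\ell^u=W_\ell^+\cap W_u^-,\qquad \cL_\ell^u=\cF_\ell^u/\R_{>0}.
\end{gather*}

If $\phi\neq0$ and $\phi^2=0$, then $\ker\phi$ is a line subbundle. It is the only invariant one, since a nilpotent Higgs field on a line bundle is zero. In this case, therefore,
\begin{equation}\label{eqn:stability}
(E,\phi)\text{ is stable}\iff\deg\ker\phi<d/2 .
\end{equation}
Thus for $u\ge1$ the points of $C_u$ are stable with $\deg\ker\phi=d-u$, and the critical sets are disjoint.

\subsection{The unstable set of a critical set}

Fix $u\ge1$. For $[L_1\oplus L_2,\beta]\in C_u$ put $L=L_1^*L_2$, and let $Z$ be the divisor of $\beta$, so that $\beta$ identifies $L$ with $M^*(Z)$. The pair $(L_1,Z)$ identifies $C_u$ with the compact manifold $\Pic^uX\times S^{d+\deg M-2u}X$, or for fixed determinant with the closed submanifold where $L_1^2M^*(Z)\cong\xi$. Since $\deg L=d-2u<0$, we have $H^0(L)=0$. Hence the spaces $H^1(L)$ form a holomorphic vector bundle $V_u\to C_u$ of rank $g-1+2u-d$.

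A vector $e\in V_u$ determines an extension with a Higgs field,
\begin{equation}\label{eqn:extension}
0\to L_2\xrightarrow{\ \iota\ }E_e\xrightarrow{\ \pi\ }L_1\to0,\qquad \phi_e=\iota\beta\pi .
\end{equation}
Our convention is that $e$ is the coboundary of $1\in H^0(L_1^*L_1)$. These Higgs bundles are stable by \eqref{eqn:stability}, and they form a holomorphic family over $V_u$ (the universal extension, see \cite{Lange83}). So $\Phi(e)=[E_e,\phi_e]$ defines a continuous map $\Phi:V_u\to\cM$. The next statement is well known (cf. \cite{Hitchin87}, \cite{Hausel98}, \cite[Sec. 2]{GZ20}), and we include a direct proof.

\begin{lemma}\label{lem:unstable}
The map $\Phi$ is a homeomorphism from $V_u$ onto $W_u^-$, and $t\cdot\Phi(e)=\Phi(e/t)$ for all $t\in\C^*$.
\end{lemma}

\begin{proof}
Replacing $\iota$ by $t\iota$ in \eqref{eqn:extension} multiplies the Higgs field by $t$ and divides the extension class by $t$. This gives the formula, and letting $t\to\infty$ shows that $\Phi(V_u)\subset W_u^-$.

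\emph{Injectivity.} From $(E_e,\phi_e)$ one recovers $L_2=\ker\phi_e$, $L_1=E_e/L_2$ and $\beta$, and hence the point of $C_u$. An isomorphism $(E_e,\phi_e)\cong(E_{e'},\phi_{e'})$ over this point acts on $L_1$ and $L_2$ by scalars. They are equal because $\beta\ne0$, so $e=e'$.

\emph{Surjectivity.} Let $[E,\phi]\in W_u^-$, with $(E,\phi)$ polystable. Then $\phi\ne0$, since the points of $C_0$ are fixed. By (M2), $t\tr\phi$ and $t^2\det\phi$ converge as $t\to\infty$, so both vanish and $\phi^2=0$. Thus $(E,\phi)$ is not a sum of Higgs line bundles, and so it is stable. By \eqref{eqn:stability}, $L_2=\ker\phi$ has degree $d-u'$ for some $u'\ge1$. As $\phi$ factors through a nonzero map $E/L_2\to L_2\otimes M$, we have $[E,\phi]\in\Phi(V_{u'})\subset W_{u'}^-$. Uniqueness of limits gives $u'=u$.

\emph{Continuity of the inverse.} Choose a Hermitian metric on $V_u$, and let $B$ be the compact unit disc bundle. For $e\neq0$, (M3) shows that $f(\Phi(se))$ is strictly decreasing in $s\ge0$. Hence $c=\max_{|e|=1}f(\Phi(e))$ is less than $f(C_u)$, and the open subset $U=\{f>c\}$ of $W_u^-$ lies in $\Phi(B)$. Since $B$ is compact, $\Phi^{-1}$ is continuous on $U$. By equivariance it is continuous on each translate $t\cdot U$, and these cover $W_u^-$.
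\end{proof}

\section{Secant varieties and principal parts}\label{sec:secant}

A \emph{principal part} of $L$ is a section $\sigma$ of $L(D)/L$ for some effective divisor $D$, that is, a finite collection of Laurent tails. The smallest possible $D$ is its \emph{polar divisor}. Its \emph{class} $\delta\sigma\in H^1(L)$, which does not depend on the choice of $D$, is given by the exact sequence
\begin{equation}\label{eqn:les}
H^0(L(D))\longrightarrow H^0(L(D)/L)\xrightarrow{\ \delta\ }H^1(L)\longrightarrow H^1(L(D))\longrightarrow0 .
\end{equation}
Put
\[
\Pi_D=\ker\big(H^1(L)\to H^1(L(D))\big)=\delta H^0(L(D)/L).
\]
The projective space $\PP\Pi_D$ is the \emph{secant plane} of $D$, as in \cite[Def. 3.1]{Wilkin25}. By Serre duality $\Pi_D$ is the annihilator of $H^0(KL^*(-D))$. So for $u\ge2$, when $KL^*$ is very ample, $\PP\Pi_D$ is the linear span of the subscheme $D\subset X\subset\PP H^1(L)$. For $u=1$ only $\Sec_0^u=\emptyset$ occurs in \eqref{eqn:strata}.

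\begin{definition}\label{def:secant}
The $N^{th}$ \emph{global secant variety} $\Sec_N^u\subset\PP V_u$ is the union of the planes $\PP\Pi_D$, over all points of $C_u$ and all effective divisors $D$ of degree $N$. The \emph{rank} of $e\in V_u$ is $r(e)=\min\{\deg D\mid e\in\Pi_D\}$.
\end{definition}

The rank is finite, because $H^1(L(D))=0$ when $\deg D$ is large. If $D$ attains the minimum and $e=\delta\sigma$ with $\sigma\in H^0(L(D)/L)$, then by minimality the polar divisor of $\sigma$ is exactly $D$. Since $\Pi_D\subset\Pi_{D'}$ for $D\le D'$, we have $\Sec_N^u=\{[e]\mid r(e)\le N\}$. The strata \eqref{eqn:strata} are therefore
\begin{equation}\label{eqn:strata-rank}
\cP_\ell^u=\{[e]\in\PP V_u\ \mid\ \max(u-r(e),0)=\ell\},\qquad 0\le\ell<u .
\end{equation}

\section{Classification of the flow lines}\label{sec:classification}

\subsection{The lower limit of the flow}

Fix $[L_1\oplus L_2,\beta]\in C_u$ and $e\in H^1(L)$. We write $s_D$ for the canonical section of $\mathcal{O}(D)$.

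\begin{lemma}\label{lem:pencil}
Suppose that $e=\delta\sigma$, where $\sigma$ has polar divisor $D$ and $\deg D<u$. Then
\[
\lim_{t\to0}t\cdot\Phi(e)=[L_1(-D)\oplus L_2(D),\,s_D^2\beta]\in C_{u-\deg D}.
\]
\end{lemma}

\begin{proof}
Regard $\sigma$ as a map of sheaves $L_1\to L_2(D)/L_2$, and define $(F_t,\psi)$ for $t\in\C$ by \eqref{eqn:pencil}. Away from $D$ we have $F_t=L_1\oplus L_2$. Near a point of multiplicity $k$ in $D$, choose a coordinate $z$ centred there, trivialise $L_1$ and $L_2$, and represent $\sigma$ by a meromorphic function $h$. Its pole has order exactly $k$, so $h$ generates $L_2(D)$. A section $(a,ch)$ lies in $F_t$ if and only if $z^k$ divides $a-tc$. Hence
\[
(z^k,0),\qquad(t,h)
\]
is a frame of $F_t$ for every $t$. The same computation on $X\times\C$ shows that the $F_t$ form a holomorphic vector bundle there. This bundle contains $0\oplus L_2$, so $\psi(a,b)=(0,\beta a)$ makes it a holomorphic family of Higgs bundles.

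For $t\neq0$, the definition says that $F_t$ is the pullback of
\[
0\to L_2\to L_2(D)\to L_2(D)/L_2\to0
\]
along $\sigma/t$. It is therefore an extension of $L_1$ by $L_2$ with class $\delta(\sigma/t)=e/t$, and $\psi=\iota\beta\pi$. Thus $[F_t,\psi]=\Phi(e/t)=t\cdot\Phi(e)$.

For $t=0$ the frame shows that $F_0=L_1(-D)\oplus L_2(D)$, and $\psi$ is the composite
\[
L_1(-D)\hookrightarrow L_1\xrightarrow{\ \beta\ }L_2\otimes M\hookrightarrow L_2(D)\otimes M,
\]
which is $s_D^2\beta$. Since $u-\deg D\ge1$, this Higgs bundle is stable and lies in $C_{u-\deg D}$. Now apply (M1).
\end{proof}

The remaining case is the easy direction of the classical lifting argument \cite[Lem. 3.1]{NR69}, \cite[Prop. 1.1]{LN83}.

\begin{lemma}\label{lem:minimum}
If $r(e)\ge u$, then $\lim_{t\to0}t\cdot\Phi(e)=[E_e,0]\in C_0$.
\end{lemma}

\begin{proof}
Suppose that $A\subset E_e$ is a line subbundle of positive degree. Since $\deg L_2\le0$, the map $\pi|_A$ is nonzero. It identifies $A$ with $L_1(-D)$ for an effective divisor $D$ of degree $u-\deg A<u$. The extension then splits over $L_1(-D)$, which means that $e\in\Pi_D$. This contradicts $r(e)\ge u$. Hence $(E_e,t\phi_e)$ is semistable for every $t\in\C$, and (M1) applies.
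\end{proof}

\subsection{The space of unbroken flow lines}

\begin{theorem}\label{thm:main}
For $0\le\ell<u\le\frac12(d+\deg M)$, the map $\Phi(e)\mapsto[e]$ induces a principal circle bundle $\cL_\ell^u\to\cP_\ell^u$, whose fibres are the orbits of $S^1\subset\C^*$.
\end{theorem}

\begin{proof}
Let $e\in V_u$. If $r(e)<u$, apply Lemma \ref{lem:pencil} to a principal part of class $e$ whose polar divisor has degree $r(e)$. Otherwise apply Lemma \ref{lem:minimum}. In both cases $\Phi(e)$ flows down to the critical set with index $\max(u-r(e),0)$.

By \eqref{eqn:strata-rank} and Lemma \ref{lem:unstable}, $\Phi$ is therefore a homeomorphism from $\{e\ne0\mid[e]\in\cP_\ell^u\}$ onto $\cF_\ell^u$, under which $t\in\C^*$ acts as the scalar $t^{-1}$. Dividing by $\R_{>0}$ identifies $\cL_\ell^u$ with the part of the unit sphere bundle $S(V_u)$ that lies over $\cP_\ell^u$. The map in the statement is thus the restriction to $\cP_\ell^u$ of the Hopf bundle $S(V_u)\to\PP V_u$.
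\end{proof}

\section{Endpoints and closures}\label{sec:closures}

The same lemmas give the flow lines between two given critical points (cf. \cite[Cor. 4.6]{Wilkin25}).

\begin{corollary}\label{cor:endpoints}
Let $1\le\ell<u$. A flow line joins $y=[L_1\oplus L_2,\beta]\in C_u$ to $y'\in C_\ell$ if and only if $y'=[L_1(-D)\oplus L_2(D),s_D^2\beta]$ for an effective divisor $D$ of degree $u-\ell$. In that case $\sigma\mapsto\Phi(\delta\sigma)$ is a bijection from the principal parts with polar divisor $D$ to the points that flow up to $y$ and down to $y'$.
\end{corollary}

\begin{proof}
By the proof of Theorem \ref{thm:main}, a point that flows up to $y$ and down to $C_\ell$ equals $\Phi(\delta\sigma)$ for some $\sigma$ whose polar divisor $D$ has degree $u-\ell$. Lemma \ref{lem:pencil} gives the lower limit for every such $\sigma$. This limit determines $D$, since its Higgs field has divisor $Z+2D$. Finally $\deg L(D)<0$, so $\delta$ is injective in \eqref{eqn:les}.
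\end{proof}

They also give the statement for closed secant varieties (cf. \cite[Prop. 4.8]{Wilkin25}).

\begin{corollary}\label{cor:closure}
Let $1\le\ell<u$. The closure of $\cL_\ell^u$ in $(W_u^-\setminus C_u)/\R_{>0}\cong S(V_u)$ is $\bigcup_{\ell\le k<u}\cL_k^u$, and it is a circle bundle over $\Sec^u_{u-\ell}$.
\end{corollary}

\begin{proof}
The Hopf map is open, so it suffices to show that $\Sec^u_{u-\ell}$ is the closure of $\cP_\ell^u$. For $\deg D=u-\ell$ we have $H^0(L(D))=0$. The spaces $\Pi_D$ are then the kernels of a surjection of vector bundles over the compact space $C_u\times S^{u-\ell}X$, so $\Sec^u_{u-\ell}$ is compact. The principal parts with polar divisor exactly $D$ are dense in $H^0(L(D)/L)$. Their classes lie over $\cP_\ell^u$ by Lemma \ref{lem:pencil} and Theorem \ref{thm:main}, so $\cP_\ell^u$ is dense in $\Sec^u_{u-\ell}$.
\end{proof}

\begin{remark}\label{rem:minimum}
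The fibres of $\PP V_u\to C_u$ have dimension $g+2u-d-2$, and those of $\Sec_N^u$ have dimension at most $2N-1$. So $\cP_0^u$ is dense in every fibre of $\PP V_u$, whereas $\Sec_u^u$ has positive codimension unless $(g,d)=(2,1)$. For example, take $g=2$, $d=0$, $M=K$ and $u=1$. Every nonzero $e$ flows to $C_0$, so the fibre of $\cL_0^1/S^1$ over a point of $C_1$ is $\PP^2$, while the first secant variety is a curve. This is why the case $\ell=0$ takes a different form in \eqref{eqn:strata}.

When $(g,d)=(2,1)$, the $u^{th}$ secant variety is defined in \cite{Wilkin25} for $u\ge2$. It then fills the fibre $\PP^{2u-1}$, because the $N^{th}$ secant variety of a nondegenerate curve in $\PP^n$ has dimension $\min(2N-1,n)$ \cite{Lange84}. In this case $\cP_0^u=\Sec_u^u\setminus\Sec_{u-1}^u$, and the two statements agree.
\end{remark}

\end{document}
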